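\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hs}{\mathcal{H}}
\newcommand{\hm}{d_{\mathrm{H}}}

\begin{document}

\title[Lipschitz retractions by one resolvent step]{Lipschitz retractions in Hadamard spaces via a single resolvent step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $X(n)$ for the space of nonempty subsets of a metric space $X$ with at most $n$ points, under the Hausdorff metric. Ba\v{c}\'ak and Kovalev used gradient flows and the Lie--Trotter--Kato formula to show that $X(n-1)$ is a Lipschitz retract of $X(n)$ whenever $X$ is a Hadamard space. We give a short proof, which also lowers their Lipschitz constant to $\max(n^{3/2},2n-1)$. The retraction is obtained by minimizing one convex function, and the three estimates needed are all instances of one elementary inequality.
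\end{abstract}

\maketitle

\section{Introduction}

The \emph{finite subset space} $X(n)$ of a metric space $(X,d)$ consists of the nonempty sets $A\subset X$ with $|A|\le n$ and carries the Hausdorff metric $\hm$. These spaces are nested. A \emph{retraction} $r\colon X(n)\to X(n-1)$ is a map that fixes every set with fewer than $n$ points.

Kovalev \cite{hilbert} constructed such retractions for Hilbert spaces, with Lipschitz constant $\max(n^{3/2},2n-1)$. Ba\v{c}\'ak and Kovalev \cite[Theorem 3.2]{bk} then treated all Hadamard spaces, with constant $\max(4n^{3/2}+1,2n^2+n^{1/2})$. Both proofs move the $n$ points along the gradient flow of the sum of their mutual distances until two of them collide. In a Hadamard space the collision time is estimated through the Lie--Trotter--Kato formula.

Recently Kovalev \cite{clustering} extended the theorem to normed spaces and to metric spaces with a Lipschitz barycenter. His construction for $X(n)\to X(n-1)$ embeds a normed space into $\ell^\infty(\Gamma)$ and applies, in each scalar coordinate, the resolvent (proximal map) of the sum of mutual distances. The resulting points may leave the original space, so they are replaced by averages of the input points with exponential weights. Hadamard spaces are then reached by means of barycenters.\footnote{This describes Sections 4 and 5 of the version of \cite{clustering} with the constant $1+48n\log(n+1)$. Another version states the constant $6n-8$, again for normed spaces and by extension for spaces with a Lipschitz barycenter. We have not examined the proof of that bound.}

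Here we show that, for a Hadamard space $\hs$, it is enough to apply the resolvent once, directly in $\hs^n$. If $A=\{x_1,\dots,x_n\}$ and $\delta$ is the least of the distances $d(x_i,x_j)$, $i\ne j$, we take $r(A)=\{y_1,\dots,y_n\}$, where $(y_1,\dots,y_n)$ minimizes
\begin{equation}\label{eq:objective}
 \sum_{i=1}^n d(x_i,y_i)^2+\delta\sum_{i<j}d(y_i,y_j).
\end{equation}
One inequality (Lemma \ref{lem:key}), used three times, shows that a closest pair merges, that no point moves far, and that the minimizer is stable. No flow, product formula, embedding, averaging or barycenter is involved. The outcome (Theorem \ref{thm:main}) is the theorem of \cite{bk} with the smaller constant $\max(n^{3/2},2n-1)$ from \cite{hilbert}. We do not recover the greater generality of \cite{clustering}, nor its better bounds for large $n$.

Several ingredients come from earlier work. In Euclidean space, \eqref{eq:objective} is the objective of sum-of-norms clustering (see \cite{hocking}). There the merging of a close pair is a special case of a criterion of Chiquet, Gutierrez and Rigaill \cite{chiquet}, restated in \cite[Theorem 1]{jvz}. The use of this objective for retractions, with the same choice of $\delta$, appears in \cite[Section 4]{clustering}, where our three estimates are proved in scalar form by directional derivatives. The division into two cases in our last step follows \cite{hilbert,bk}. Our contribution is the observation that all three estimates hold in the Hadamard space itself and follow from Lemma \ref{lem:key}.

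\section{Preliminaries}

A \emph{Hadamard space} $(\hs,d)$ is a complete geodesic metric space in which
\begin{equation}\label{eq:cat}
 d(z,x_t)^2\le(1-t)d(z,x_0)^2+t\,d(z,x_1)^2-t(1-t)d(x_0,x_1)^2
\end{equation}
for every point $z$, every geodesic $(x_t)_{t\in[0,1]}$ and every $t\in[0,1]$. A function on $\hs$ is \emph{convex} if it is convex along each geodesic. We take two basic facts from \cite[Chapter 1]{book}. First, $t\mapsto d(x_t,y_t)$ is convex for any two geodesics $(x_t)$ and $(y_t)$; in particular, each function $d(\cdot,z)$ is convex. Second, $\hs^n$ with the metric $d(x,y)=\bigl(\sum_i d(x_i,y_i)^2\bigr)^{1/2}$ is a Hadamard space, whose geodesics are the $n$-tuples of geodesics of $\hs$.

We need two further standard facts, and include their short proofs. One is Reshetnyak's quadruple inequality: for $x,x',y,y'\in\hs$,
\begin{equation}\label{eq:quad}
 d(x,y')^2+d(x',y)^2\le d(x,y)^2+d(x',y')^2+2\,d(x,x')\,d(y,y').
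\end{equation}
To see this, let $z_t$, $0<t<1$, run along the geodesic from $x$ to $y'$. The triangle and Cauchy--Schwarz inequalities, followed by \eqref{eq:cat}, give
\begin{align*}
 d(x',y)^2&\le\tfrac1t\,d(x',z_t)^2+\tfrac1{1-t}\,d(y,z_t)^2\\
 &\le d(x,y)^2+d(x',y')^2-d(x,y')^2+\tfrac{1-t}{t}\,d(x,x')^2+\tfrac{t}{1-t}\,d(y,y')^2.
\end{align*}
Taking the infimum over $t$ yields \eqref{eq:quad}.

The other concerns resolvents, which go back in this setting to Jost \cite{jost} and Mayer \cite{mayer}. Let $f\colon\hs\to[0,\infty)$ be continuous and convex, let $x\in\hs$, and put $E=d(x,\cdot)^2+f$. By \eqref{eq:cat}, every geodesic $(y_t)$ satisfies
\[
 E(y_t)\le(1-t)E(y_0)+tE(y_1)-t(1-t)d(y_0,y_1)^2.
\]
The case $t=\frac12$ shows that every minimizing sequence for $E$ is Cauchy. Hence $E$ has a unique minimizer, which we denote by $J_fx$ and call the \emph{resolvent} of $f$ at $x$. Note that $J_0x=x$. Now take $y_0=J_fx$, use $E(y_0)\le E(y_t)$, divide by $t$ and let $t\to0$. This gives
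\begin{equation}\label{eq:growth}
 d(J_fx,z)^2\le E(z)-E(J_fx),\qquad z\in\hs.
\end{equation}

The next lemma is the usual proof that resolvents are nonexpansive, carried out for two functions instead of one.

\begin{lem}\label{lem:key}
Let $f,g$ be nonnegative continuous convex functions on a Hadamard space. If $y=J_fx$, $y'=J_gx'$ and $D=d(y,y')$, then
\[
 2D^2\le 2D\,d(x,x')+(f-g)(y')-(f-g)(y).
\]
\end{lem}

\begin{proof}
By \eqref{eq:growth},
\begin{align*}
 D^2&\le d(x,y')^2-d(x,y)^2+f(y')-f(y),\\
 D^2&\le d(x',y)^2-d(x',y')^2+g(y)-g(y').
\end{align*}
Add these inequalities and apply \eqref{eq:quad}.
\end{proof}

\section{Construction of the Lipschitz retractions}

Fix $n\ge2$. As in \cite{bk}, for $x\in\hs^n$ put
\[
 F(x)=\sum_{i<j}d(x_i,x_j),\qquad \delta(x)=\min_{i<j}d(x_i,x_j).
\]
Each summand of $F$ is convex on $\hs^n$, so $F$ is convex. Each index lies in $n-1$ pairs, so the triangle and Cauchy--Schwarz inequalities give
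\begin{equation}\label{eq:lipF}
 |F(y)-F(y')|\le(n-1)\sum_{i=1}^n d(y_i,y_i')\le(n-1)\sqrt n\,d(y,y').
\end{equation}

\begin{thm}\label{thm:main}
For every Hadamard space $\hs$ and every $n\ge2$, there is a retraction $r\colon\hs(n)\to\hs(n-1)$ such that
\[
 \hm\bigl(r(A),r(B)\bigr)\le\max\bigl(n^{3/2},2n-1\bigr)\,\hm(A,B),\qquad A,B\in\hs(n).
\]
In particular, $r$ is Lipschitz with constant $\max(4n^{3/2}+1,2n^2+n^{1/2})$.
\end{thm}

\begin{proof}
List the points of $A\in\hs(n)$ as $x=(x_1,\dots,x_n)$, with repetitions if $|A|<n$. The number $\delta=\delta(x)$ depends only on $A$, and we also write it as $\delta(A)$. Define
\[
 y=J_{\delta F}\,x\in\hs^n,\qquad r(A)=\{y_1,\dots,y_n\}.
\]
If $|A|<n$, then $\delta=0$, so $y=x$ and $r(A)=A$ for every listing. If $|A|=n$, then permuting the listing permutes $y$ in the same way, because $F$ is symmetric and the minimizer is unique. Thus $r$ is well defined and fixes each element of $\hs(n-1)$.

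Since $y$ minimizes \eqref{eq:objective}, it does so in each coordinate when the others are held fixed. That is,
\begin{equation}\label{eq:coordinate}
 y_i=J_{f_i}x_i,\qquad\text{where}\quad f_i=\delta\sum_{k\ne i}d(\cdot,y_k)\colon\hs\to[0,\infty).
\end{equation}

\textbf{Step 1: a closest pair merges.} Choose $i\ne j$ with $d(x_i,x_j)=\delta$, and let $D=d(y_i,y_j)$. In the difference of $f_i$ and $f_j$ all other points cancel:
\[
 f_i-f_j=\delta\,d(\cdot,y_j)-\delta\,d(\cdot,y_i).
\]
This function equals $-\delta D$ at $y_j$ and $\delta D$ at $y_i$. Lemma \ref{lem:key}, applied to $y_i=J_{f_i}x_i$ and $y_j=J_{f_j}x_j$, therefore gives
\begin{equation}\label{eq:merge}
 2D^2\le2D\,d(x_i,x_j)-2\delta D=0.
\end{equation}
So $y_i=y_j$, and $r(A)\in\hs(n-1)$.

\textbf{Step 2: no point moves far.} For any $i$, Lemma \ref{lem:key} applied to $y_i=J_{f_i}x_i$ and $x_i=J_0x_i$ gives
\[
 2\,d(x_i,y_i)^2\le f_i(x_i)-f_i(y_i)\le(n-1)\,\delta\,d(x_i,y_i).
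\]
Consequently,
\begin{equation}\label{eq:move}
 \hm\bigl(A,r(A)\bigr)\le\tfrac12(n-1)\,\delta(A).
\end{equation}

\textbf{Step 3: the Lipschitz estimate.} Let $A,B\in\hs(n)$ and $h=\hm(A,B)$. If both $\delta(A)$ and $\delta(B)$ are at most $2h$, then \eqref{eq:move} and the triangle inequality give
\[
 \hm\bigl(r(A),r(B)\bigr)\le(n-1)h+h+(n-1)h=(2n-1)h.
\]

Otherwise we may assume $\delta(A)>2h$. For each $i$, pick $x_i'\in B$ with $d(x_i,x_i')\le h$. These $n$ points are distinct because $\delta(A)>2h$, so $x'=(x_1',\dots,x_n')$ lists all of $B$. Moreover,
\[
 d(x,x')\le\sqrt n\,h,\qquad|\delta(A)-\delta(B)|\le2h.
\]
Apply Lemma \ref{lem:key} in $\hs^n$ to $y=J_{\delta(A)F}\,x$ and $y'=J_{\delta(B)F}\,x'$. With $D=d(y,y')$, and using \eqref{eq:lipF}, we get
\begin{align*}
 2D^2&\le2D\,d(x,x')+\bigl(\delta(A)-\delta(B)\bigr)\bigl(F(y')-F(y)\bigr)\\
 &\le2D\sqrt n\,h+2h(n-1)\sqrt n\,D=2n^{3/2}hD.
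\end{align*}
Hence $\hm\bigl(r(A),r(B)\bigr)\le\max_i d(y_i,y_i')\le D\le n^{3/2}h$.

The last assertion of the theorem follows from $\max(n^{3/2},2n-1)\le4n^{3/2}+1$.
\end{proof}

\begin{rem}[Other values of the parameter]
The inequality in \eqref{eq:merge} holds for every pair $i\ne j$, with any $\lambda\ge0$ in place of $\delta$. Thus $y=J_{\lambda F}\,x$ satisfies
\[
 d(y_i,y_j)\le\max\bigl(0,\,d(x_i,x_j)-\lambda\bigr).
\]
In particular, all coordinates of $y$ coincide once $\lambda\ge\max_{i<j}d(x_i,x_j)$. This is the resolvent counterpart of the finite-time collapse of the gradient flow noted in \cite{bk}.
\end{rem}

\begin{rem}[The size of the constant]
If $\hs$ has more than one point, every Lipschitz retraction $\hs(n)\to\hs(n-1)$ has constant at least $n-3$, by a theorem of Akofor and Kovalev \cite{ak}. The constant in Theorem \ref{thm:main} is smaller than the bound $6n-8$ of \cite{clustering} for $n\le33$, and larger for $n\ge34$. The extra factor $\sqrt n$ enters only in Step 3, where we work in the $\ell^2$ metric of $\hs^n$. We do not know whether the retraction defined by \eqref{eq:objective} has Lipschitz constant $O(n)$ in every Hadamard space.
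\end{rem}

\end{document}
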